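\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title{Scheme for constructing symmetric graphs associated with stabilizer codes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme that turns a stabilizer code of any local dimension $d$ into a graph with input and output vertices while keeping a prescribed group of permutation symmetries. The local Clifford gates are required to be constant on the orbits of the group. Suppose that, for each prime $p$ dividing $d$, the permutation module of each orbit splits into at most $p$ orthogonal parts. Then the scheme finds a symmetric graph, whenever there is one, in randomized polynomial time. For the trivial group it gives an exact criterion for a code in composite dimension to have a graph at all. We determine the symmetries that can be kept for every code, and prove a complexity dichotomy for every prime dimension and every orbit type. For a group acting freely on qubits, we also settle the problem with unrestricted local Clifford gates. It is solvable in polynomial time if the group is trivial, or has an odd prime order modulo which $2$ and $-1$ generate all units. It is NP-complete for every other finite group.
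\end{abstract}

\maketitle

\section{Introduction}

Graphs entered quantum error correction with the work of Schlingemann and Werner \cite{werner}. Schlingemann \cite{dirk} and Grassl \textit{et al.} \cite{markus} then showed that every stabilizer code over a finite field is equivalent to a graph code. For binary states, the underlying fact goes back to Bouchet \cite{bouchet}. Cafaro, Markham and van Loock \cite{cml} joined the algorithm of Van den Nest \textit{et al.} \cite{bart} to the codeword-stabilized (CWS) formalism \cite{cross} to obtain a three-step scheme for binary codes. More recently, Khesin, Lu and Shor \cite{kls} gave an efficient canonical construction for qubits, and Ball \textit{et al.} \cite{ball} developed a graph description over prime fields.

Two problems raised in Ref.~\cite{cml} are not resolved by these works. The first concerns composite dimensions. Schlingemann observed that his construction applies when the stabilizer is a direct summand of phase space \cite{dirk}. On the other hand, some stabilizer states in dimension four are not Clifford equivalent to graph states \cite{wong}.

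The second problem is to decide when a graph can share the symmetry of its code. Grassl \textit{et al.} noticed that their graphs for the Steane code lose its cyclic symmetry \cite{markus}. Beigi \textit{et al.} \cite{beigi} proved that a symmetric CWS code always has a symmetric base state, but that the toric code has no translation-invariant graph. To our knowledge, no general criterion was available. The question matters in practice, because good codes are often sought among circulant and related graphs \cite{harada,meta}, and one would like to know which symmetric codes such a search misses.

In this article, we treat both problems with one scheme. It is governed by an integer $r_p(O)$ attached to a prime $p$ and an orbit $O$ of qudits. We call a symmetric graph uniform if it is reached by applying the same gate to all qudits of each orbit. Our results are as follows.
\begin{itemize}
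\item If $r_p(O)\le p$ for all orbits and all primes $p\mid d$, two conditions of linear algebra decide whether a uniform graph exists, and the scheme constructs it (Theorem~\ref{main}).
\item With no symmetry imposed, we characterize the codes over $\Z_d$ that have a graph (Theorem~\ref{composite}).
\item We characterize the symmetries that can be kept for every code (Theorem~\ref{always}).
\item Beyond the threshold $r_p(O)\le p$, the problem in dimension $p$ is NP-complete, apart from one exceptional binary case, which is tractable (Theorem~\ref{dichotomy}).
\item For free actions on qubits, we classify all finite groups without assuming uniformity (Theorem~\ref{free}).
\end{itemize}

Several ideas are borrowed. The greedy choice of local bases is the classical one \cite{bouchet}. The splitting of a symmetric code into constituents is standard for quasi-cyclic codes \cite{ling}. Our threshold is analogous to the one between field size and number of matrices in simultaneous matrix completion \cite{hkm,hky}.

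The article is organized as follows. Section II introduces symmetric graphs and the index $r_p$. Section III translates the problem into linear algebra. Section IV describes the scheme, applies it and states its limits. Section V contains final remarks. The complexity results are proved in the Appendices.

\section{From graph codes to permutation symmetries}

In this section, we fix the notation and introduce the index of an orbit.

\subsection{Stabilizer codes and graph codes}

Let $Y$ be a set of $n$ qudits of dimension $d$. We identify $X^xZ^z$ with the column vector $v=(x,z)$ in $V=\Z_d^Y\oplus\Z_d^Y$, and put
\begin{equation}
\langle v,v'\rangle=v^\T Jv',\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
We work modulo Pauli operators throughout. A stabilizer code is then an isotropic subgroup $S\subseteq V$, and a state is a Lagrangian one, $S=S^\perp$. Local Clifford operations act through $\Lambda=\mathrm{SL}_2(\Z_d)^Y$ \cite{hostens,maksimau}.

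A \emph{graph} is a pair $(\Gamma,C)$, where $\Gamma$ is a symmetric matrix over $\Z_d$ with zero diagonal and $C$ is a subgroup of $\Z_d^Y$. Its code is spanned by the states $Z^c|\Gamma\rangle$ with $c\in C$, and has the stabilizer \cite{dirk,looi}
\begin{equation}
S(\Gamma,C)=\{(x,\Gamma x):x\in C^\perp\}.
\end{equation}
To draw the input vertices, write $C=\bigoplus_j\langle c_j\rangle$. The dimension of input $j$ is the order of $c_j$, and the entries of $c_j$ are its edge weights.

Suppose that $z=\Gamma x$ on $S$ for some symmetric $\Gamma$. Phase gates remove the diagonal of $\Gamma$, after which $S=S(\Gamma,C)$ with
\begin{equation}\label{inputs}
C=\{x:(x,z)\in S\text{ for some }z\}^\perp .
\end{equation}

\subsection{Symmetric graphs}

Let a group $G$ permute $Y$ and preserve $S$. A \emph{$G$-graph} of $S$ is a graph $(\Gamma,C)$, with both $\Gamma$ and $C$ invariant under $G$, such that $uS=S(\Gamma,C)$ for some $u\in\Lambda$. This is the symmetry of the CWS standard form considered in Ref.~\cite{beigi}. The group acts on the inputs by automorphisms of $C$, which need not permute the $c_j$.

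The $G$-graph is \emph{uniform} if $u$ can be chosen constant on each orbit. This says that $u$ commutes with $G$, so that the given symmetry operators themselves become the automorphisms of the graph.

Symmetries that combine permutations with local Clifford gates are covered too. A subgroup of $\Lambda\rtimes\mathrm{Sym}(Y)$ is conjugate under $\Lambda$ to a permutation group exactly when each element acts trivially at every site it fixes. In that case one transports a local basis along each orbit. The conjugating element is unique up to a factor that is constant on orbits.

Over a field $\K$, a \emph{frame} $\lambda$ assigns to each orbit $O$ a line $\{a_Ox+b_Oz=0\}$ in $\K^2$. We write $\lambda=(a,b)$ with diagonal matrices $a,b$, and put $M_\lambda=\{(x,z):ax+bz=0\}$. The line $x=0$ is the $Z$-line, and $z=0$ is the $X$-line.

An invariant Lagrangian $L$ over a field has the form $z=\Gamma x$ precisely when it meets $\{x=0\}$ trivially, and $\Gamma$ is then symmetric and invariant. Hence
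\begin{equation}\label{state}
L\text{ has a uniform $G$-graph}\iff L\cap M_\lambda=0\text{ for some frame }\lambda .
\end{equation}
We call such a frame \emph{transversal} to $L$.

\subsection{The index of an orbit}

Let $r_\K(O)$ be the largest number of nonzero $G$-invariant subspaces in a direct sum decomposition of $\K^O$ that is orthogonal for the dot product. We write $r_p(O)$ when $\K=\F_p$.

Let $E(O)$ be the algebra of invariant $O\times O$ matrices over $\F_p$. Orthogonal decompositions correspond to decompositions of the identity into orthogonal symmetric idempotents of $E(O)$. Transposition induces an involution on $B=E(O)/\mathrm{rad}\,E(O)$. By the classification of semisimple algebras with involution over finite fields \cite{book}, $B$ is a product of factors of four types:
\begin{itemize}
\item \emph{orthogonal}: $M_t(F)$, with the adjoint of a symmetric nonalternating form;
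\item \emph{unitary}: $M_t(F)$, with the adjoint of a Hermitian form;
\item \emph{symplectic}: $M_{2t}(F)$, with the adjoint of an alternating form;
\item \emph{exchange}: $M_t(F)\times M_t(F)$, with the two halves interchanged.
\end{itemize}

\begin{lemma}\label{index}
The index $r_p(O)$ is the sum of the numbers $t$ over all factors. It equals $r_\K(O)$ if $\K=\F_{p^s}$ with $s$ a prime larger than $|O|$.
\end{lemma}

\begin{proof}
The identity of each factor is a sum of $t$ nonzero orthogonal symmetric idempotents. To see this, use an orthogonal basis, a symplectic basis, or pairs of transposed idempotents of rank one. No more than $t$ are possible, by counting ranks, which are even in the symplectic case. Nonzero idempotents of $E(O)$ stay nonzero in $B$, so the sum is an upper bound.

Conversely, if $e$ lifts a symmetric idempotent of $B$, some power of $ee^\T$ is a symmetric idempotent $f$ with the same image in $B$. Continuing inside $(1-f)E(O)(1-f)$ lifts the whole decomposition.

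Finally, each field $F$ has degree at most $|O|<s$. Thus $F\otimes\K$ is a field, and the factors keep their types and sizes.
\end{proof}

For example, $r_p(O)\le\dim E(O)\le|O|$, so $r_p(O)\le2$ for a doubly transitive action. If $|O|$ is a power of $p$, a Sylow $p$-subgroup is transitive. Every nonzero invariant subspace then contains the all-ones vector, and $r_p(O)=1$. For an Abelian group of order prime to $p$ acting regularly, $r_p(O)$ is the number of classes of characters under $\chi\mapsto\chi^p$ and $\chi\mapsto\chi^{-1}$.

\section{From symmetric graphs to stabilizer codes and back}

In this section, we separate the existence of a uniform graph into a linear condition and a choice of frame.

\subsection{An exact criterion}

Let $E$ be the ring of invariant $Y\times Y$ matrices over $\Z_d$. It has a basis indexed by the orbits of $G$ on $Y\times Y$. The invariant relations that hold on the stabilizer form the left $E$-module
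\begin{equation}
I=\{(P,Q)\in E^2:Px+Qz=0\text{ for all }(x,z)\in S\}.
\end{equation}
For a field $\K$ of characteristic $p\mid d$, let $E_\K$ be the algebra of invariant matrices over $\K$. Let $I_\K\subseteq E_\K^2$ be the span of the reduction of $I$ modulo $p$. A frame $(a,b)$ over $\K$ is \emph{good} if
\begin{equation}\label{good}
I_\K+E_\K(a,b)=E_\K^2 .
\end{equation}
We shall use two conditions.
\begin{itemize}
\item[(A)] There is a $2\times2$ matrix $\beta$ over $E$, with rows in $I$, such that $\beta-\beta^\T=J$. Here $\beta$ is transposed as a $2n\times2n$ matrix.
\item[(B)] For every prime $p\mid d$ there is a good frame over the algebraic closure $\overline\F_p$.
\end{itemize}
The first is a linear system, and the second is a condition on a generic rank. Both are preserved by any $u\in\Lambda$ that is constant on orbits, under which $I\mapsto Iu^{-1}$ and $\beta\mapsto (u^{-1})^\T\beta u^{-1}$.

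\begin{lemma}\label{sym}
Assume (A). If $(-\Gamma_0,1)\in I$, then $(-\Gamma,1)\in I$ for the symmetric matrix
\begin{equation}\label{gamma}
\Gamma=\Gamma_0-h^\T\beta h,\qquad h=\binom{1}{\Gamma_0}.
\end{equation}
The same holds for $I_\K$.
\end{lemma}

\begin{proof}
For $w=(P,Q)\in I$ we have $(wh,0)=w-Q(-\Gamma_0,1)\in I$. Taking $w=h^\T\beta$ shows that $(-\Gamma,1)\in I$. Moreover, $h^\T(\beta-\beta^\T)h=\Gamma_0-\Gamma_0^\T$, so $\Gamma=\Gamma^\T$.
\end{proof}

\begin{lemma}\label{criterion}
The code $S$ has a uniform $G$-graph if and only if (A) holds and there is a good frame over $\F_p$ for every prime $p\mid d$.
\end{lemma}

\begin{proof}
If $z=\Gamma x$ on $S$ with $\Gamma=\Gamma^\T\in E$, the frame $(1,0)$ is good. Condition (A) holds with the rows $(-\Gamma,1)$ and $(0,0)$.

Conversely, the Chinese remainder theorem gives pairs $(a_O,b_O)\in\Z_d^2$ that reduce to the good frame modulo each $p$. Each pair is unimodular, so it is the first row of some $u_O\in\mathrm{SL}_2(\Z_d)$. After $u$ is applied, the frame $(1,0)$ is good for every $p$.

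The second components of the elements of $I$ therefore form a subgroup $I_2$ with $I_2+pE=E$ for every $p\mid d$. This forces $I_2=E$. Hence $I$ contains some $(-\Gamma_0,1)$, and Lemma~\ref{sym} applies. The diagonal of $\Gamma$ is constant on orbits, and the group $C$ in Eq.~(\ref{inputs}) is invariant.
\end{proof}

\subsection{Changing one line of a frame}

A good frame over a large field is easy to find, but it does not correspond to physical gates. The next lemma allows us to bring it down to $\F_p$.

\begin{lemma}\label{round}
Assume (A). Let $\lambda$ be a good frame over $\K$ and let $O$ be an orbit. Among the frames that agree with $\lambda$ outside $O$, at most $r_\K(O)$ fail to be good.
\end{lemma}

\begin{proof}
Change coordinates over $\K$ so that $\lambda=(1,0)$. By Lemma~\ref{sym}, $I_\K$ contains $(-\Gamma,1)$ with $\Gamma$ symmetric. Modulo this relation, $(a,b)\equiv(a+b\Gamma,0)$. Thus $(a,b)$ is good whenever $a+b\Gamma$ is invertible.

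Every other line at $O$ has the form $(a_O,b_O)=(t,1)$. The matrix $a+b\Gamma$ is then block triangular, with diagonal blocks $1$ and $t+\Gamma_{OO}$. So the frame can fail only if $-t$ is an eigenvalue of $\Gamma_{OO}$.

This matrix is symmetric and commutes with $G$. Its primary components therefore form an invariant orthogonal decomposition of $\K^O$, and it has at most $r_\K(O)$ eigenvalues in $\K$.
\end{proof}

\section{The scheme}

In this section, we describe the scheme, apply it, and state how far any efficient scheme can go.

\subsection{Description of the scheme}

\begin{theorem}\label{main}
Suppose that $r_p(O)\le p$ for every orbit $O$ and every prime $p\mid d$. An invariant stabilizer code has a uniform $G$-graph if and only if (A) and (B) hold. For fixed $d$, given generators of $S$ and $G$, a polynomial-time algorithm constructs such a graph with probability at least $1/2$ whenever one exists. It never returns an incorrect graph.
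\end{theorem}

Necessity follows from Lemma~\ref{criterion}. The three steps below prove the rest.

\subsubsection{Step one}

Compute $E$ and $I$, and solve the linear system (A). If it has no solution, stop.

\subsubsection{Step two}

For each $p\mid d$, let $\K=\F_{p^s}$ with $s$ a prime between $2n$ and $4n$. Condition (\ref{good}) says that the map $P\mapsto P(a,b)$ from $E_\K$ to $E_\K^2/I_\K$ is onto. Its matrix has at most $n^2$ columns, and its entries are linear in the $a_O$ and $b_O$.

Goodness is a Zariski-open condition. If (B) holds, some maximal minor is therefore a nonzero polynomial in $b$ at $a=1$, of degree at most $n^2$. By the Schwartz--Zippel lemma \cite{schwartz}, a random frame $(1,b)$ is good except with probability $n^2/p^s\le1/4$. Draw enough frames to make the total failure probability at most $1/2$. Stop if, for some $p$, none is good.

Now visit the orbits in turn. There are $p+1$ lines defined over $\F_p$. By Lemmas~\ref{index} and \ref{round}, at most $r_p(O)\le p$ of them spoil the frame. Replace the current line by one that does not. At the end, the frame is good and is defined over $\F_p$.

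\subsubsection{Step three}

Form $u$ and $\Gamma_0$ as in the proof of Lemma~\ref{criterion}. Compute $\Gamma$ from Eq.~(\ref{gamma}), remove its diagonal, and attach the inputs by Eq.~(\ref{inputs}). This completes the proof of Theorem~\ref{main}.

\medskip
The resulting graph can be used to verify the code as in Ref.~\cite{werner}. An error $X^xZ^z$ commutes with the stabilizer exactly when $z-\Gamma x\in C$. Hence all errors on a set $T$ are detected exactly when the following holds: if $c\in C$ and both $x$ and $c+\Gamma x$ are supported in $T$, then $c=0$ and $x\in C^\perp$. One set $T$ from each $G$-orbit suffices.

\subsection{Application of the scheme}

Call an orbit \emph{$p$-benign} if $r_p(O)\le p$ and $\F_p^O$ has no nonzero invariant subspace $U$ with $U\subseteq U^\perp$. A fixed point is always benign.

\begin{lemma}\label{greedy}
If all orbits are $p$-benign, every invariant isotropic $S$ over $\F_p$ satisfies $S\cap M_\lambda=0$ for some frame $\lambda$.
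\end{lemma}

\begin{proof}
Fix an orbit $O$. For a line $\mu\subset\F_p^2$, let $U_\mu=\{f\in\F_p^O:f\otimes\mu\subseteq S\}$. These spaces are invariant, and they are mutually orthogonal because $S$ is isotropic. Each meets its own orthogonal complement trivially, so at most $r_p(O)\le p$ of them are nonzero.

Choose $\mu$ with $U_\mu=0$. Take the vectors of $S$ whose part on $O$ lies in $\F_p^O\otimes\mu$, and restrict them to $Y\setminus O$. This restriction is injective, and its image is invariant and isotropic. Induction completes the frame.
\end{proof}

\subsubsection{Composite dimensions}

\begin{theorem}\label{composite}
A stabilizer code $S$ over $\Z_d$ is locally Clifford equivalent to a graph code if and only if
\begin{equation}\label{div}
m\langle v,v'\rangle=0\quad\text{whenever } m\in\Z,\ v,v'\in V \text{ and } mv,\,mv'\in S .
\end{equation}
\end{theorem}

\begin{proof}
Take $G$ trivial. Condition (A) gives $m\langle v,v'\rangle=v^\T\beta(mv')-v'^{\T}\beta(mv)=0$.

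Conversely, the Smith normal form gives a basis $v_1,\dots,v_{2n}$ of $V$ and integers $m_1\mid m_2\mid\cdots\mid m_{2n}$ such that the vectors $m_jv_j$ generate $S$. Define $v_i^\T\beta v_j$ to be $\langle v_i,v_j\rangle$ for $i<j$, and zero otherwise. Then $\beta-\beta^\T=J$, and Eq.~(\ref{div}) gives $\beta(m_jv_j)=0$. So (A) holds.

The module $I_{\F_p}$ consists of all $n\times2n$ matrices whose rows lie in a certain subspace. The common kernel of those rows is annihilated by $\beta$, and so it is isotropic. Lemma~\ref{greedy} gives a frame for which $M_\lambda$ meets this kernel trivially. That is Eq.~(\ref{good}), and Lemma~\ref{criterion} applies.
\end{proof}

For $d=4$, the code $\langle X_1^2X_2^2,\,Z_1^2Z_2^2\rangle$ has a graph, although its stabilizer is not a direct summand. The graph has one edge between the outputs, and each output carries a two-dimensional input. The code $\langle X_1^2X_2^2X_3^2,\,Z_1^2Z_2^2Z_3^2\rangle$ violates Eq.~(\ref{div}) at $m=2$ and has no graph.

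\subsubsection{Symmetries that can always be kept}

\begin{theorem}\label{always}
Every $G$-invariant stabilizer code on $Y$ has a uniform $G$-graph if and only if $d$ is squarefree and every orbit is $p$-benign for every prime $p\mid d$.
\end{theorem}

\begin{proof}
If $p^2\mid d$, the isotropic group $(d/p)V$ violates Eq.~(\ref{div}). For squarefree $d$, the Chinese remainder theorem reduces the claim to $d=p$.

Suppose all orbits are benign. As in Ref.~\cite{beigi}, $S$ lies in the invariant Lagrangian $S+(S^\perp\cap\{x=0\})$. Apply Lemma~\ref{greedy} and Eq.~(\ref{state}) to this Lagrangian, and then apply Eq.~(\ref{inputs}) to $S$.

Suppose instead that $O$ is not benign. Either there is an invariant subspace $0\ne U\subseteq U^\perp$, or $\F_p^O$ is an orthogonal sum of nonzero invariant spaces $N_\mu$ indexed by the $p+1$ lines. The corresponding Lagrangian on $O$,
\begin{equation}\label{bad}
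\{(x,z):x\in U,\ z\in U^\perp\}\qquad\text{or}\qquad\bigoplus_\mu N_\mu\otimes\mu ,
\end{equation}
meets every $\F_p^O\otimes\mu$ nontrivially. Regarded as a code on $Y$, it has no uniform graph.
\end{proof}

In particular, a qubit permutation can always be kept if the lengths of its nontrivial cycles are primes with primitive root $2$, such as $3$, $5$, $11$ and $13$. Searches over symmetric graphs then miss no symmetric code.

The second state in Eq.~(\ref{bad}) is transversal to any line that is not defined over $\F_p$. It therefore satisfies (B), and also (A), since a linear system solvable over an extension is solvable over $\F_p$. Thus the criterion of Theorem~\ref{main} fails for $d=p$ on every orbit with $r_p(O)>p$.

\subsubsection{Abelian groups}

Let $S_T$ denote the elements of $S$ supported in $T$.

\begin{corollary}\label{hall}
Let $d=p$ be prime, let $G$ be Abelian, and suppose $r_p(O)\le p$ for all orbits. Assume that $S$ is a state or that $p\nmid|G|$. Then $S$ has a uniform $G$-graph if and only if
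\begin{equation}\label{halleq}
\dim(S_T\otimes\overline\F_p)_\chi\le\dim(\overline\F_p^{\,T})_\chi
\end{equation}
for every union $T$ of orbits and every character $\chi$, where the subscript denotes the eigenspace. For fixed $G$ and $p$, this can be decided in deterministic polynomial time.
\end{corollary}

\begin{proof}
For a graph code, $(x,z)\mapsto x$ embeds $S_T$ in $\F_p^T$. This proves necessity.

For the converse, work over $\overline\F_p$. Each orbit in which $\chi$ occurs contributes two basis vectors to $V_\chi$, one of $X$-type and one of $Z$-type. Rado's theorem \cite{schrijver} says that one can choose independent representatives from finite sets of vectors exactly when any $t$ of the sets span at least $t$ dimensions. Applied in $V_\chi/S_\chi$, this condition is Eq.~(\ref{halleq}), and matroid intersection tests it.

So the frames with $S_\chi\cap M_\lambda=0$ form a nonempty open set for each $\chi$. A frame in all these sets has $S\cap M_\lambda=0$, because a nonzero invariant subspace contains a common eigenvector.

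In that frame, $z$ is a linear function of $x$ on $S$. By isotropy it extends to a symmetric matrix $\Gamma$. This matrix is invariant if $S$ is a state, and can be averaged over $G$ otherwise. Hence (A) and (B) hold.
\end{proof}

\subsubsection{Three binary codes}

The stabilizer of the cyclic Steane code contains two copies of the simplex code, while $\F_2^7$ contains one. It therefore violates Eq.~(\ref{halleq}). Its symmetries of order three can be kept by Theorem~\ref{always}. Both facts agree with Ref.~\cite{beigi}.

The main example of Ref.~\cite{cml} is the code $\langle X_1X_2X_3X_4,\,Z_1Z_2,\,Z_3Z_4\rangle$ of Leung \textit{et al.} The graph found there loses the symmetry $(13)(24)$. Hadamard gates on the orbit $\{2,4\}$ give $\langle X_1Z_2X_3Z_4,\,Z_1X_2,\,Z_3X_4\rangle$. The graph is the symmetric path $2-1-0-3-4$, with input $0$.

For the full dihedral symmetry group of this code there is no uniform graph, since $S$ contains operators made only of $X$, only of $Y$ and only of $Z$. There is a nonuniform one, with edges $12$ and $34$ and an input joined to every output. So the two notions differ.

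Finally, Eq.~(\ref{inputs}) differs from the rule for inputs in Ref.~\cite{cml}. For the Shor code, with $\Gamma$ consisting of three stars, it joins the input to the centers $1,4,7$. Joining it to the six leaves, as is done there, makes $Z_1X_2$ a logical operator.

\subsection{Limits of the scheme}

\begin{theorem}\label{dichotomy}
Fix a prime $d=p$ and a transitive action of $G$ on $O$. Consider invariant codes on $O\times\{1,\dots,m\}$, with $m$ arbitrary. The existence of a uniform $G$-graph is decidable in randomized polynomial time if
\begin{itemize}
\item[(i)] $r_p(O)\le p$, or
\item[(ii)] $p=2$, $r_2(O)=3$, and all factors of $B$ are orthogonal.
\end{itemize}
In every other case the problem is NP-complete, already for states, and it remains so if uniformity is dropped.
\end{theorem}

On nine points, for instance, the dihedral group falls under (ii), whereas the cyclic group gives an NP-complete problem.

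\begin{theorem}\label{free}
Fix a finite group $G$, and consider invariant codes on sets of qubits on which $G$ acts freely. Do not require uniformity.
\begin{itemize}
\item[(i)] Every such code has a $G$-graph if and only if $G$ is trivial or has an odd prime order $\ell$ with primitive root $2$.
\item[(ii)] If $G$ has an odd prime order $\ell$, and $2$ and $-1$ generate $\Z_\ell^\times$, the existence of a $G$-graph is decidable in deterministic polynomial time.
\item[(iii)] For every nontrivial $G$ not covered by (ii), the problem is NP-complete.
\end{itemize}
\end{theorem}

Thus a symmetric graph always exists for orders $3$ and $5$. Its existence is easy to decide for orders $7$ and $23$, and NP-complete for orders $2$, $9$, $15$ and $17$.

\section{Final remarks}

We have extended the construction of graphs to every local dimension and to codes with symmetry, and have located the boundary of efficient uniform constructions in prime dimension. Two further extensions follow from the same arguments.
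\begin{itemize}
\item \emph{Nonadditive codes.} An invariant CWS code in prime dimension is a sum of joint eigenspaces of a canonical invariant stabilizer group \cite{beigi}. An invariant $\Gamma$ for that group therefore serves the CWS code as well.
\item \emph{Continuous variables.} Over $\mathbb R$ the dot product is positive definite and there are infinitely many lines. The proofs of Lemma~\ref{greedy} and Theorem~\ref{always} then show that every invariant isotropic subspace has a uniform real-weighted graph.
\end{itemize}
We have not derandomized the general scheme or classified nonuniform graphs for arbitrary actions. All our statements concern local Clifford equivalence, and general local unitaries remain to be studied.

\appendix

\section{Uniform graphs beyond the threshold}

We prove Theorem~\ref{dichotomy} for uniform graphs. Case (i) follows from Theorem~\ref{main}. All the problems lie in NP, with $u$ and $\Gamma$ as a certificate.

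\subsection{The hard cases}\label{hard}

Let $\F_p^O=\bigoplus_jN_j$ be an invariant orthogonal decomposition. Given Lagrangians $L_j$ on $m$ sites, $\bigoplus_jN_j\otimes L_j$ is an invariant Lagrangian on $O\times\{1,\dots,m\}$. A frame is transversal to it exactly when it is transversal to every $L_j$.

We use two kinds of constituent. A product state with the line $\mu$ at every site forbids $\mu$. So $p-1$ constituents leave only the $X$-line and the $Z$-line. A frame is then described by the set $T$ of sites carrying the $X$-line.

For the second kind, take a partition of the sites. On each class, use the generators $\prod_iZ_i$ and $X_iX_{i'}^{-1}$. The resulting Lagrangian is transversal exactly when $T$ contains one site of each class.

If $r_p(O)\ge p+2$, we can impose three partitions. This expresses three-dimensional matching, which is NP-complete \cite{gj}.

Now let $r_p(O)=p+1$, outside case (ii). We claim that one part $N$, with symmetric idempotent $f$, admits $\theta\in fE(O)f$ such that $\theta+\theta^\T$ is invertible in that ring. For odd $p$, take $\theta=f$. For $p=2$, let $f$ lift one of the idempotents of a nonorthogonal factor in Lemma~\ref{index}. Modulo the radical, $fE(O)f$ is a field with a nontrivial involution, or $F\times F$ with the exchange, or $M_2(F)$ with the adjugate. In each case $\theta+\theta^\T=1$ is solvable, and any lift will do.

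We reduce from the following problem. Given a digraph, vertices $s,t$ and an arc $e^*$, is there a simple directed path from $s$ to $t$ through $e^*$? It is NP-complete by the two disjoint paths theorem \cite{fhw}: add $e^*$ from the end of the first path to the start of the second. We may assume that no arc enters $s$ and that all vertices are reachable from $s$. Every simple path from $s$ then extends to a spanning arborescence.

The sites are the vertices and the arcs. Use $p$ constituents as above to force $T$ to consist of all vertices and one arc entering each vertex other than $s$. For $y$ indexed by the vertices and an arc $e=(v,w)$, put
\begin{equation}
(Ay)_e=y_w-y_v-\delta_{e,e^*}\,y_s,\qquad \alpha^\T y=y_s,\qquad \gamma^\T y=y_t-y_s .
\end{equation}
On $N\otimes\F_p^m$, take the Lagrangian $z=\Gamma x$ given by the symmetric invariant matrix
\begin{equation}
\Gamma=\begin{pmatrix}\theta\otimes\alpha\gamma^\T+\theta^\T\otimes\gamma\alpha^\T& f\otimes A^\T\\ f\otimes A&0\end{pmatrix}.
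\end{equation}
It is transversal exactly when the principal submatrix $\Gamma[T]$ is invertible.

Let $A_T$ consist of the rows of the chosen arcs. It has one row fewer than it has columns. If its rows are dependent, $\Gamma[T]$ is singular. Otherwise let $y$ span its kernel. Changing bases so that $A_T=(1\ \,0)$ shows that $\Gamma[T]$ is invertible exactly when $(\theta+\theta^\T)\,y_s(y_t-y_s)$ is invertible.

If the chosen arcs contain a directed cycle, the indicator of the vertices reachable from it along these arcs lies in the kernel. It has $y_s=0$, so $\Gamma[T]$ is singular.

Otherwise the arcs form an arborescence, and the kernel is spanned by a vector with $y_s=1$. Here $y_t-y_s$ equals $1$ if the path to $t$ uses $e^*$, and $0$ if it does not. So a transversal frame exists exactly when the required path does.

None of the states constructed here contains a vector of weight one. By transitivity, such a vector would project nontrivially to every $N_j$. The product constituents would then force its line to be neither the $X$-line nor the $Z$-line, while a partition constituent would force the $Z$-line.

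\subsection{The exceptional case}

Assume (ii), and let $\K$ be as in step two. Draw a random frame $(1,b)$. Then draw $\Gamma$ at random from the affine space of symmetric matrices in $E_\K$ with $z=\Gamma(x+bz)$ on $S$. Reject if this space is empty. With $P=1+b\Gamma$ and $Q=\Gamma$, the columns of $\binom PQ$ span an invariant Lagrangian $L$ containing $S$.

If a frame over $\F_2$ is transversal to $L$, it is good and (A) holds, so $S$ has a uniform graph. Conversely, suppose $S$ has a uniform graph. Some invariant Lagrangian $L_0\supseteq S$ is then transversal to a frame $\lambda$ over $\F_2$. Except with probability $n/|\K|$, it is also transversal to $(1,b)$, and so gives a point of our affine space. In that event, $L$ is transversal to $\lambda$ except with probability $n/|\K|$.

It remains to test whether $L$ has a transversal frame over $\F_2$. Over a finite field of characteristic two, a nondegenerate symmetric nonalternating form has an orthonormal basis. Hence $B\otimes\K$ embeds in the $3\times3$ matrices over a finite extension of $\K$, with transposition preserved. Passing to this representation preserves and detects invertibility. We may thus regard $P$ and $Q$ as $3m\times3m$ matrices over a field, with $P^\T Q$ symmetric.

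Let $\delta_T$ be the determinant of the matrix whose rows come from $P$ for indices in $T$ and from $Q$ otherwise. For every symmetric $D$,
\begin{equation}\label{minor}
\det(DP+Q)=\sum_T\det D[T]\;\delta_T .
\end{equation}
For $P=1$, this is the expansion in complementary minors, in which the nonprincipal terms cancel in transposed pairs. The formula follows for invertible $P$. It holds in general because it holds for $P+\epsilon bQ$, which is invertible for generic $\epsilon$.

Let $D$ have $m$ diagonal blocks of size three. In block $i$, put $\tau_i=\sigma_i^2$ on the diagonal and $\sigma_i^2+\sigma_i$ elsewhere. Its principal minors of sizes $0,1,2,3$ are
\begin{equation}
(1,\tau_i,\tau_i,\tau_i^2)=(1+\tau_i)(1,0,0,0)+\tau_i(1,1,1,1)+(\tau_i+\tau_i^2)(0,0,0,1).
\end{equation}
The three vectors on the right list the coefficients $a^jb^{3-j}$ for the three binary lines $(a,b)=(0,1),(1,1),(1,0)$. Equation~(\ref{minor}) becomes
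\begin{equation}
\det(DP+Q)=\sum_{\lambda}\det(a_\lambda P+b_\lambda Q)\prod_ic_{\lambda_i}(\tau_i),
\end{equation}
where $\lambda$ runs over all frames over $\F_2$, and the polynomials $c$ are $1+\tau$, $\tau$ and $\tau+\tau^2$.

These three polynomials are linearly independent. So the left side is a nonzero polynomial in the $\sigma_i$ exactly when a transversal frame exists. A random evaluation decides this, as in Lov\'asz's test for matchings \cite{lovasz}.

\section{Nonuniform graphs}

\subsection{Forcing uniformity}

\begin{lemma}\label{rigid}
Let $L$ be an invariant Lagrangian over $\F_p$ with no vector of weight one. One can construct in polynomial time an invariant Lagrangian $L'$ on $18$ copies of $Y$ that has a $G$-graph if and only if $L$ has a uniform $G$-graph.
\end{lemma}

\begin{proof}
For a code with one logical qudit, let $w(\mu)$ be the least weight of a logical operator on the line $\mu$. Choose a basis $e,f$ of $\F_p^2$, and concatenate with an outer repetition code whose normalizer consists of the vectors $(\alpha f+c_je)_j$. The new weights are
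\begin{equation}
w'(e)=w(e),\qquad w'(f+te)=\min_{\sum_jt_j=t}\ \sum_jw(f+t_je).
\end{equation}
Start from a bare qudit with basis $e_1,e_2$, and concatenate three times.
\begin{itemize}
\item Length $2$ with $e=e_1$ gives weight $1$ on $e_1$, and $2$ elsewhere.
\item Length $3$ with $(e,f)=(e_2,e_1)$ gives $2$ on $e_2$, $3$ on $e_1$, and $4$ elsewhere.
\item Length $3$ with $(e,f)=(e_1-e_2,e_2)$ gives $4,6,7$ on three lines, and $8$ on any others.
\end{itemize}
A local Clifford automorphism of the resulting $18$-qudit code $S_0$ fixes three logical lines, and hence fixes all of them.

Let $L'$ be obtained by encoding every qudit of $L$ in $S_0$. A sum $M_0$ of $18$ local lines with $M_0\cap S_0=0$ meets $S_0^\perp$ in one dimension, and so selects a logical line.

Every logical line is selected in this way. Indeed, take a representative of least weight and use its lines on its support. By minimality, their sum contains no nonzero stabilizer. The induction in Lemma~\ref{greedy} supplies the remaining lines.

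A sum of local lines is transversal to $L'$ exactly when it meets each copy of $S_0$ trivially and the selected lines are transversal to $L$. So a uniform graph for $L$ gives one for $L'$.

Conversely, let $uL'$ be an invariant graph state and put $M=u^{-1}\{x=0\}$. For $g\in G$, the local operation $c_g=u^{-1}gug^{-1}$ preserves $L'$ and maps $gM$ to $M$. Since $L$ has no vector of weight one, the part of $L'$ supported on a block is $S_0$. Therefore $c_g$ preserves each copy of $S_0$ and fixes its logical lines. The lines selected by $M$ are thus constant on orbits.
\end{proof}

Applied to the states of Appendix~\ref{hard}, this lemma completes the proof of Theorem~\ref{dichotomy}. It also applies to the states in Eq.~(\ref{bad}), which have no vector of weight one by transitivity.

\subsection{Groups of order prime to $p$}

\begin{lemma}\label{coprime}
Fix a prime $d=p$ and a group $G$ with $p\nmid|G|$. The existence of a $G$-graph reduces in deterministic polynomial time to instances of the uniform problem with the same orbit types.
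\end{lemma}

\begin{proof}
The sitewise scalar matrices preserving $S$ are the functions constant on the blocks of a partition of $Y$. The code is a direct sum over these blocks. Each $G$-orbit of blocks can be treated separately, since edges between different summands can be deleted. We may therefore assume that one orbit $O$ of sites meets every block.

Let $\mathcal A$ be the algebra of all $c\in M_2(\F_p)^Y$ such that $c$ and its sitewise adjugate $c^*$ map $S$ into itself. The trace $c+c^*$ and the determinant $c^*c$ are constant on blocks. Let $\mathcal N$ be the ideal of elements that vanish on $O$. At each site, its entries form a linear space of nilpotent $2\times2$ matrices, which has dimension at most one. Hence $\mathcal N^2=0$, and $1+\mathcal N$ is a $p$-group of local automorphisms of $S$.

If $uS$ is invariant, the elements $c_g=u^{-1}gug^{-1}$ lie in $\mathcal A$ and satisfy $c_{gh}=c_g\,gc_hg^{-1}$. There are only boundedly many choices for their restrictions to $O$. For each choice, the $c_g$ range over cosets of $\mathcal N$, and the equations are linear because $\mathcal N^2=0$.

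Each solution gives a symmetry group $\{c_gg\}$ of $S$. Two solutions with the same restriction give complements to $1+\mathcal N$ in the same group. By the Schur--Zassenhaus theorem, they are conjugate under $1+\mathcal N$. So it suffices to take one solution for each choice, conjugate it to a permutation group when this is possible (Sec.~II\,B), and solve the uniform problem.
\end{proof}

\subsection{Orbits of even size}

\begin{lemma}\label{even}
For $d=2$ and $|O|$ even, the existence of a $G$-graph for states on copies of $O$ is NP-complete.
\end{lemma}

\begin{proof}
We start from the following problem, a variant of one in Ref.~\cite{buss}. Given binary alternating matrices $Q_j$, is some binary combination $Q(\tau)=\sum_j\tau_jQ_j$ invertible?

This problem is NP-hard by reduction from 3SAT. Take a block $(\tau_0)$, and for each clause a $3\times3$ block with determinant $\tau_0^3+l_1l_2l_3$. Here $\tau_0$ lies on the diagonal, and the linear forms $l_i$, which indicate false literals, lie on a $3$-cycle. If $H$ is the direct sum of these blocks, use $\left(\begin{smallmatrix}0&H\\H^\T&0\end{smallmatrix}\right)$. We may assume that the $Q_j$ are nonzero and have no common kernel.

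\emph{The state.} Alternating forms of equal rank are congruent. So we can write $Q_j=\sum_{y\in B_j}yy^\T$, where $B_j$ consists of zero, an even number of independent vectors, and their sum. The only nonzero function on $B_j$ orthogonal to all affine functions is the constant $1$.

Take qubits $(i,j,y,\varepsilon)$ with $i\in O$, $y\in B_j$ and $\varepsilon\in\{1,2\}$. Let $K$ consist of the vectors
\begin{equation}
x(i,j,y,\varepsilon)=\varphi_j(i)+\xi\cdot y ,
\end{equation}
with $\varphi$ and $\xi$ arbitrary, and let $L=\{(x,z):x\in K,\ z\in K^\perp\}$.

A binary vector $D$ on the qubits defines phase gates $z\mapsto z+Dx$, with the product taken entrywise. The state $DL$ is invariant exactly when the form $b_D(x,x')=\sum Dxx'$ on $K$ is invariant. Write $D_{ij}(y)$ for the sum of $D$ over $\varepsilon$.

\emph{From an invertible matrix to a graph.} Suppose that $Q(\tau)$ is invertible. Choose $D_{ij}(y)=\delta_{y,0}+t_{ij}$ with $\sum_it_{ij}=\tau_j$. Then
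\begin{equation}
b_D(x,x')=\sum_{i,j}\varphi_j(i)\varphi'_j(i)+\xi^\T Q(\tau)\xi' .
\end{equation}
This form is invariant and nondegenerate. So $DL$ is invariant and transversal to the $X$-lines, and $L$ has a $G$-graph.

\emph{From a graph to an invertible matrix.} Suppose that $uL$ is an invariant graph state. The only nonzero element of $L$ supported on a pair $\varepsilon=1,2$ is $ZZ$. Every $u^{-1}gug^{-1}$ therefore fixes $Z$ at every site. It follows that $u=u^0D$, with $u^0$ constant on orbits and $D$ a product of phase gates.

After absorbing phase gates that are constant on orbits, we find that $DL$ is invariant and transversal to a frame with $Z$-lines on a set $W$ and $X$-lines elsewhere. This means that no nonzero vector of $K^\perp$ is supported in $W$, and that $b_D$ is nondegenerate on $K_W=\{x\in K:x|_W=0\}$.

By invariance, the pairing of $D_{ij}$ with affine functions does not depend on $i$. Hence $D_{ij}=D_j+t_{ij}$ for constants $t_{ij}$. Put $\tau_j=\sum_it_{ij}$. Since $|O|$ is even, any $x'$ whose functions $\varphi'_j$ are constant satisfies
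\begin{equation}\label{rad}
b_D(x,x')=\sum_j\Big(\sum_i\varphi_j(i)\Big)\Big(\sum_yD_j(y)(\varphi'_j+\xi'\cdot y)\Big)+\xi^\T Q(\tau)\xi' .
\end{equation}

Let $\xi'\in\ker Q(\tau)$. For each $j$, the set $W$ contains at most one orbit with index $j$, since two would support a vector of weight four in $K^\perp$. We choose $\varphi'_j$ as follows.
\begin{itemize}
\item If $W$ contains such an orbit, choose $\varphi'_j$ so that $x'$ vanishes there. Every $x\in K_W$ has $\varphi_j$ constant, so the first factor in Eq.~(\ref{rad}) is zero.
\item If it contains none, then $\sum_yD_j(y)=1$. Otherwise the indicator of the sites with index $j$ would lie in the radical. We can thus choose $\varphi'_j$ to make the second factor zero.
\end{itemize}
The resulting $x'$ lies in the radical of $b_D$ on $K_W$, so $x'=0$. Then $\xi'$ is in the kernel of every $Q_j$, and $\xi'=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{free}}

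Groups of even order are covered by Lemma~\ref{even}. For odd order, $E(O)\cong\F_2[G]$ is semisimple. The sizes of its matrix factors are character degrees, which are odd, so no factor is symplectic. A non-Abelian group therefore has $r_2(O)\ge1+3$. For an Abelian group, only the trivial character gives an orthogonal factor. Hence Theorem~\ref{dichotomy} gives NP-completeness whenever $r_2(O)\ge3$.

In the remaining nontrivial cases, all nontrivial characters form one class under squaring and inversion. This says that $G$ has prime order $\ell$ and that $2$ and $-1$ generate $\Z_\ell^\times$. Lemma~\ref{coprime} and Corollary~\ref{hall} then prove (ii), and (iii) follows.

If $2$ is a primitive root, the even-weight code is irreducible and nondegenerate, so the orbit is benign and Theorem~\ref{always} applies. For the other groups in (ii), the even-weight code splits into two self-orthogonal invariant subspaces. For groups of even order, the all-ones vector is self-orthogonal. All other nontrivial groups have $r_2(O)\ge3$. In each of these cases, Eq.~(\ref{bad}) and Lemma~\ref{rigid} give a state with no $G$-graph. This proves (i). \qed

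\begin{thebibliography}{99}
\bibitem{werner} D. Schlingemann and R. F. Werner, Phys. Rev. A \textbf{65}, 012308 (2001).
\bibitem{dirk} D. Schlingemann, \textit{Stabilizer codes can be realized as graph codes}, arXiv:quant-ph/0111080.
\bibitem{markus} M. Grassl, A. Klappenecker, and M. R\"otteler, \textit{Graphs, quadratic forms, and quantum codes}, Proc. ISIT 2002, arXiv:quant-ph/0703112.
\bibitem{bouchet} A. Bouchet, \textit{Graphic presentations of isotropic systems}, J. Combin. Theory B \textbf{45}, 58 (1988).
\bibitem{cml} C. Cafaro, D. Markham, and P. van Loock, \textit{Scheme for constructing graphs associated with stabilizer quantum codes}, arXiv:1407.2777.
\bibitem{bart} M. Van den Nest, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{69}, 022316 (2004).
\bibitem{cross} A. Cross, G. Smith, J. A. Smolin, and B. Zeng, IEEE Trans. Inf. Theory \textbf{55}, 433 (2009).
\bibitem{kls} A. B. Khesin, J. Z. Lu, and P. W. Shor, \textit{Universal graph representation of stabilizer codes}, arXiv:2411.14448.
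\bibitem{ball} S. Ball, G. G\"unay, R. Simoens, and R. Vilar, \textit{Stabiliser codes over prime fields as weighted graphs and as quantum sets of lines}, arXiv:2611.05489.
\bibitem{wong} Y. Wong and L. Jiang, arXiv:2507.09416.
\bibitem{beigi} S. Beigi, J. Chen, M. Grassl, Z. Ji, Q. Wang, and B. Zeng, \textit{Symmetries of codeword stabilized quantum codes}, Proc. TQC 2013, arXiv:1303.7020.
\bibitem{harada} M. Grassl and M. Harada, arXiv:1509.04846.
\bibitem{meta} P. Seneviratne and M. F. Ezerman, arXiv:2105.12685.
\bibitem{ling} S. Ling and P. Sol\'e, IEEE Trans. Inf. Theory \textbf{47}, 2751 (2001).
\bibitem{hkm} N. J. A. Harvey, D. R. Karger, and K. Murota, \textit{Deterministic network coding by matrix completion}, Proc. SODA 2005.
\bibitem{hky} N. J. A. Harvey, D. R. Karger, and S. Yekhanin, \textit{The complexity of matrix completion}, Proc. SODA 2006.
\bibitem{hostens} E. Hostens, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{71}, 042315 (2005).
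\bibitem{maksimau} R. Maksimau, \textit{Qudit stabilizers beyond the free case and the twisted Kitaev model}, arXiv:2603.29896.
\bibitem{looi} S. Y. Looi, L. Yu, V. Gheorghiu, and R. B. Griffiths, \textit{Quantum error correcting codes using qudit graph states}, arXiv:0712.1979.
\bibitem{book} M.-A. Knus, A. Merkurjev, M. Rost, and J.-P. Tignol, \textit{The Book of Involutions} (AMS, 1998), Chap.~I.
\bibitem{schwartz} J. T. Schwartz, J. ACM \textbf{27}, 701 (1980).
\bibitem{schrijver} A. Schrijver, \textit{Combinatorial Optimization} (Springer, 2003), Chap.~41.
\bibitem{gj} M. R. Garey and D. S. Johnson, \textit{Computers and Intractability} (Freeman, 1979).
\bibitem{fhw} S. Fortune, J. Hopcroft, and J. Wyllie, Theor. Comput. Sci. \textbf{10}, 111 (1980).
\bibitem{lovasz} L. Lov\'asz, \textit{On determinants, matchings, and random algorithms}, Proc. FCT 1979.
\bibitem{buss} J. F. Buss, G. S. Frandsen, and J. O. Shallit, J. Comput. Syst. Sci. \textbf{58}, 572 (1999).
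\end{thebibliography}

\end{document}
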